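\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[arrow,matrix]{xy}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\fin}{\mathrm f}
\newcommand{\VCAT}{\V\text-\cat{CAT}}
\newcommand{\FP}{\cat{CAT}_{\mathrm{fp}}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\End}{End}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Finitary monads, Lawvere theories and endomorphism monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that finitary monads on $\Set$ are equivalent to Lawvere theories, compatibly with algebras and models. The monad of a theory is obtained as the finitary part of the endomorphism monad of a representable presheaf, so that we need no free models, monadicity theorem or substitution tensor product. Allowing several objects in the same argument, we recover Garner's theorem that the theory of a monad is its free completion under a class of absolute colimits, without using the general theory of enriched completions.
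\end{abstract}

\maketitle

\section{Introduction}

An algebraic structure can be described by its derived operations, which form a Lawvere theory~\cite{Lawvere}, or by its free algebras, which form a finitary monad. The agreement of these descriptions goes back to Linton~\cite{Linton}. In the form proved by Garner~\cite[Proposition~5.4]{Garner}, it says that:
\begin{enumerate}[(A)]
\item There is an equivalence of categories $\Th$ for which the following triangle commutes up to pseudonatural equivalence:
\begin{equation}\label{eq:main}
\vcenter{\hbox{\xymatrix{
\cat{Mnd}_f(\Set)^\op \ar[rr]^-{\Th^\op} \ar[dr]_{\cat{Alg}} & \ar@{}[d]|{\textstyle\simeq} & \cat{Law}^\op \ar[dl]^{\cat{Mod}} \\ & \cat{CAT}\rlap{ .}}}}
\end{equation}
\end{enumerate}
Garner derives this from a result about categories enriched in the monoidal category $\V$ of finitary endofunctors of $\Set$, among which the finitary monads are those with one object. Calling a $\V$-category \emph{representable} if it has tensors by each functor $(\thg)^n$ with $n$ finite, he shows~\cite[Propositions~3.5, 3.8 and~5.2]{Garner} that:
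\begin{enumerate}[(A)]\setcounter{enumi}{1}
\item These tensors are absolute. Representable $\V$-categories are $2$-equivalent to ordinary categories with finite powers. Every $\V$-category has a free representable completion, and the completion of a finitary monad is its Lawvere theory.
\end{enumerate}
Our purpose is to give simpler proofs of both statements.

Much of the work in proving (A) lies in getting a monad from a theory. One may construct free models and apply a monadicity theorem, as in~\cite{Power}; general versions of this approach are organised around nerve theorems~\cite{BMW,BG}. Alternatively, one may view the theory as a clone or relative monad~\cite{Voevodsky}, and extend its multiplication to all sets by identifying composition of finitary functors with the substitution tensor product~\cite{KP,ACU}. The proof in~\cite{Garner}, and its condensed form in~\cite[Section~2]{GP}, rest on this tensor product and also on the theory of free completions of enriched categories~\cite{BC,Kelly82}.

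We shall avoid these tools by allowing monads which are not finitary. Any monad $S$ on $\Set$ has a theory $\Th S$, and our proof of (A) consists of three observations.
\begin{enumerate}
\item If $T$ is finitary and $S$ is \emph{arbitrary}, then monad maps $T \to S$ are the same as maps of theories $\Th T \to \Th S$.
\item Every monad has a finitary part with the same theory.
\item An object $X$ of a category $\D$ with small powers has an endomorphism monad $A \mapsto \D(X^A,X)$, whose theory consists of the maps $X^n \to X^m$.
\end{enumerate}
By (1), $\Th$ is fully faithful on finitary monads. By (2) and (3), with $X$ a representable presheaf, it is essentially surjective. By (1) and (3), with $X$ a set, algebras are the same as models. The monad in (3) comes from an adjunction, and its finitary part inherits the monad laws, so we never have to construct a multiplication by hand.

For (B), we apply the same observations to a $\V$-category $\M$ with several objects, obtaining an ordinary category $\Th\M$. The one additional point is that the tensors in question are just \emph{isomorphisms} in $\Th\M$. Their absoluteness is then immediate, and the universal property of the completion amounts to transporting a functor along isomorphisms.

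The ingredients have long histories. The construction of $\Th$ and the idea of (1) belong to Linton's correspondence, and we calculate with monads in the style of Manes~\cite{Manes}. The description of algebras as maps into an endomorphism monad is found in~\cite{Kock,Kelly74}, and is also used in~\cite{Garner}. Finitary parts are standard; see~\cite[Chapter~4]{Durov}, which treats finitary endomorphism monads too. That a theory is the endomorphism theory of a representable presheaf is an analogue of Cayley's theorem, which we take from Hyland~\cite[Section~2.3]{Hyland}; it is close to Lawvere's recovery of a theory from its semantics. Finally, our criterion for tensors rephrases the equations of~\cite[Proposition~3.5(c)]{Garner}. What we offer is the way these are combined, and we prove each of them below. We use only elementary category theory, chiefly the Yoneda lemma and the commutation of finite products with filtered colimits in $\Set$.

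Sections~\ref{sec:theories} and~\ref{sec:equivalence} prove (A) and make no mention of enrichment; Section~\ref{sec:completion} proves (B). We do not revisit the application to left adjoints of algebraic functors in~\cite[Section~7]{Garner}.

\section{Monads and their theories}\label{sec:theories}

\subsection{Finitary endofunctors}
We write $\cat F \subset \Set$ for the full subcategory of finite cardinals, and reserve $k,m,n$ for its objects. A functor is \emph{finitary} if it preserves filtered colimits; identity functors and composites of finitary functors are finitary. Horizontal composition of natural transformations is written $\ast$.

\begin{Prop}\label{prop:fin}
Let $T$ and $S$ be endofunctors of $\Set$, with $T$ finitary.
\begin{enumerate}[(a)]
\item Every element of $TA$ is $Tu(t)$ for some $u \colon n \to A$ and $t \in Tn$. Every natural transformation $T|_{\cat F} \to S|_{\cat F}$ extends uniquely to one $T \to S$.
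\item There is a finitary $S_\fin$ with a transformation $\varepsilon \colon S_\fin \to S$ which is invertible at each $n$. Every transformation $T \to S$ factors uniquely through $\varepsilon$.
\end{enumerate}
\end{Prop}
\begin{proof}
The set $A$ is the colimit of the filtered diagram of all maps $u \colon n \to A$, so the maps $Tu$ form a colimit cocone. This gives the first claim. It also shows that $\alpha \colon T|_{\cat F} \to S|_{\cat F}$ induces functions $\alpha_A$ with $\alpha_A(Tu(t)) = Su(\alpha_n t)$. This formula is natural in $A$, and any extension must satisfy it.

For (b), put $S_\fin A = \int^{n} Sn \times A^n$ and $\varepsilon(s,u) = Su(s)$. Then $S_\fin$ is finitary, being a colimit of the finitary functors $(\thg)^n$, and $\varepsilon_n$ is invertible by the Yoneda lemma. The last claim now follows from (a).
\end{proof}

\subsection{The theory of a monad}\label{sec:th}
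A \emph{Lawvere theory} is a small category whose objects are the natural numbers, with chosen projections $\pi_1,\dots,\pi_n \colon n \to 1$ making each $n$ an $n$th power of $1$. Here and below, a chosen first power is the object itself with the identity projection. A \emph{map} of theories is an identity-on-objects functor preserving the projections. A \emph{model} is a finite-product-preserving functor to $\Set$, and maps of models are natural transformations.

Let $(T,\eta,\mu)$ be any monad on $\Set$. For $t \in TB$ and $f \colon B \to TA$, we define the \emph{substitution} $t[f] = \mu_A(Tf(t))$; for a function $g$ with values in $TB$, we define $g[f]$ pointwise. The monad laws give
\begin{equation}\label{eq:laws}
\eta[f] = f, \qquad t[\eta u] = Tu(t), \qquad t[g][f] = t[g[f]].
\end{equation}
Thus there is a category $\Th T$, opposite to the Kleisli category restricted to $\cat F$, in which maps $n \to m$ are functions $m \to Tn$, identities are the $\eta_n$, and composition is $g \circ f = g[f]$. It is a Lawvere theory with $\pi_i = \eta_n(i)$, because $\pi_i \circ f = f(i)$. A monad map $\alpha$ acts on theories by $f \mapsto \alpha_n f$; the next proof shows in particular that this is a map of theories, so that $\Th$ is a functor.

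\begin{Prop}\label{prop:maps}
If $T$ is a finitary monad and $S$ is any monad, then $\Th$ gives a bijection from monad maps $T \to S$ to maps of theories $\Th T \to \Th S$.
\end{Prop}
\begin{proof}
A map of theories preserves projections, and so has the form $f \mapsto \alpha_n f$ for unique functions $\alpha_n \colon Tn \to Sn$. Such functions define a map of theories exactly when
\begin{equation}\label{eq:map}
\alpha_n \eta_n = \eta_n \qquad\text{and}\qquad \alpha_n(t[f]) = (\alpha_m t)[\alpha_n f]
\end{equation}
for all $t \in Tm$ and $f \colon m \to Tn$. Taking $f = \eta u$ for $u \colon m \to n$ shows that the $\alpha_n$ are then natural, and so extend uniquely to $\alpha \colon T \to S$.

It remains to see that, for natural $\alpha \colon T \to S$, the equations~\eqref{eq:map} are equivalent to the monad map axioms $\alpha\eta = \eta$ and $\alpha\mu = \mu(\alpha \ast \alpha)$. These axioms have the finitary domains $1$ and $TT$, and so may be checked on $\cat F$. There the first is the first equation of~\eqref{eq:map}. As for the second, each element of $TTn$ has the form $Tf(t)$, and the two sides send it to $\alpha_n(t[f])$ and to $\mu_n(S(\alpha_n f)(\alpha_m t)) = (\alpha_m t)[\alpha_n f]$ respectively.
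\end{proof}

\begin{Prop}\label{prop:part}
If $S$ is a monad, then $S_\fin$ is a finitary monad with $\Th S_\fin \cong \Th S$.
\end{Prop}
\begin{proof}
The maps $\eta \colon 1 \to S$ and $\mu(\varepsilon \ast \varepsilon) \colon S_\fin S_\fin \to S$ have finitary domains. They therefore factor through $\varepsilon$, giving $S_\fin$ a unit and multiplication which $\varepsilon$ preserves. Each monad law for $S_\fin$ equates two maps from a finitary functor to $S_\fin$. These agree after composition with $\varepsilon$, by the same law for $S$, and hence are equal. Finally, $\Th\varepsilon$ is invertible because each $\varepsilon_n$ is.
\end{proof}

\section{The equivalence via endomorphism monads}\label{sec:equivalence}

\subsection{Endomorphism monads}\label{sec:end}
Let $X$ be an object of a locally small category $\D$ with small powers. By the definition of powers, $X^{(\thg)} \colon \Set \to \D^\op$ is left adjoint to $\D(\thg,X)$. The induced monad is
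\[
\End(X)(A) = \D(X^A,X).
\]
Its unit picks out the projections, and its substitution is $t[f] = t \circ \langle f \rangle$, where $\langle f \rangle \colon X^A \to X^B$ has components $f(b)$. So $f \mapsto \langle f \rangle$ identifies $\Th\End(X)$ with the theory whose maps $n \to m$ are the maps $X^n \to X^m$ of $\D$.

\begin{Prop}\label{prop:equiv}
The functor $\Th \colon \cat{Mnd}_f(\Set) \to \cat{Law}$ is an equivalence.
\end{Prop}
\begin{proof}
It is fully faithful by Proposition~\ref{prop:maps}. Given a theory $\cat L$, take $X = \cat L(\thg,1)$ in $\D = [\cat L^\op,\Set]$. The Yoneda embedding is fully faithful and preserves powers, so that $\cat L \cong \Th\End(X)$. By Proposition~\ref{prop:part}, $\cat L$ is thus isomorphic to the theory of the finitary monad $\End(X)_\fin$.
\end{proof}

\subsection{Algebras as models}
Call a model of $\cat L$ \emph{normal}, with carrier $X$, if it sends each $n$ to the set $X^n$ and the chosen projections to the standard ones. Such a model is the same as a map of theories $\cat L \to \Th\End(X)$, where now $\D = \Set$. Every model $M$ is isomorphic to a normal one, by transport along the bijections $Mn \cong (M1)^n$.

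\begin{Prop}\label{prop:alg}
For a finitary monad $T$, the category $\cat{Alg}(T)$ is isomorphic to the category of normal models of $\Th T$, naturally in $T$. Consequently~\eqref{eq:main} commutes up to pseudonatural equivalence.
\end{Prop}
\begin{proof}
A natural transformation $\alpha \colon T \to \End(X)$ is a natural family of maps $\Set(A,X) \to \Set(TA,X)$. By the Yoneda lemma, it corresponds to a function $a \colon TX \to X$ via
\begin{equation}\label{eq:action}
\alpha_A(t)(x) = a(Tx(t)) \qquad (t \in TA,\ x \colon A \to X).
\end{equation}
Evaluated at $x$, the monad map axioms for $\alpha$ read
\[
a \circ \eta_X \circ x = x \qquad\text{and}\qquad a \circ \mu_X \circ TTx = a \circ Ta \circ TTx.
\]
These hold for all $x$ just when they hold for $x = 1_X$, that is, when $a$ is an algebra structure. So by Proposition~\ref{prop:maps}, algebra structures on $X$ correspond bijectively to normal models with carrier $X$.

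Now take algebras $(X,a)$ and $(Y,b)$. Naturality at the projections forces a map between their models to have components $h^n$ for a unique $h \colon X \to Y$. Such a family is natural just when it is natural at each $t \colon n \to 1$, which says that $h(a(Tx(t))) = b(Th(Tx(t)))$ for all $t \in Tn$ and $x \colon n \to X$. Since the elements $Tx(t)$ exhaust $TX$, this says that $h$ is a homomorphism.

By~\eqref{eq:action}, restriction of algebras along a monad map $\varphi$ corresponds to restriction of models along $\Th\varphi$. The functors $\cat{Alg}(T) \to \cat{Mod}(\Th T)$ are therefore strictly natural in $T$. Each is an equivalence, so together they form a pseudonatural equivalence.
\end{proof}

This completes the proof of (A).

\section{The theory of a monad as a completion}\label{sec:completion}

\subsection{Monads with several objects}
A \emph{many-object monad} $\M$ consists of a collection of objects, endofunctors $\M(X,Y)$ of $\Set$, and transformations
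\[
\eta \colon 1 \to \M(X,X) \qquad\text{and}\qquad \mu \colon \M(Y,Z)\M(X,Y) \to \M(X,Z)
\]
satisfying the unit and associativity laws. A \emph{$\V$-category}\footnote{In~\cite{Garner}, $\V$ is replaced by the monoidally equivalent category $[\cat F,\Set]$, in which $(\thg)^n$ becomes the representable $y_n$.} is one in which each $\M(X,Y)$ is finitary. We write $\M_A(X,Y)$ for the value of $\M(X,Y)$ at $A$.

For $t \in \M_B(Y,Z)$ and $f \colon B \to \M_A(X,Y)$, put $t[f] = \mu_A(\M(Y,Z)(f)(t))$. The laws~\eqref{eq:laws} hold as before, and give a category $\Th\M$ whose objects are pairs $(X,n)$, and whose maps $(X,n) \to (Y,m)$ are functions $m \to \M_n(X,Y)$. The underlying ordinary category $\M_0$ has hom-sets $\M_1(X,Y)$, so there is a full embedding
\[
j \colon \M_0 \to \Th\M, \qquad X \mapsto (X,1).
\]

The projections $\eta_n(i)$ make $(X,n)$ the $n$th power of $(X,1)$. Hence $\Th\M$ has all finite powers, with $(X,n)^k = (X,k \times n)$. Call a functor $\Th\M \to \Th\N$ \emph{strict} if it has the form $(X,n) \mapsto (FX,n)$ on objects and preserves the projections $\eta_n(i)$. A strict functor preserves all finite powers, and so belongs to the $2$-category $\FP$ of locally small categories with finite powers, functors preserving them, and natural transformations.

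\begin{Prop}\label{prop:strict}
The construction $\Th$ is a $2$-functor $\VCAT \to \FP$, which identifies $\VCAT(\M,\N)$ with the full subcategory of strict functors in $\FP(\Th\M,\Th\N)$.
\end{Prop}
\begin{proof}
For functors, we follow Proposition~\ref{prop:maps}. A strict functor is given by $F$ and by functions $\alpha_n \colon \M_n(X,Y) \to \N_n(FX,FY)$ satisfying~\eqref{eq:map}, now for $t \in \M_m(Y,Z)$ and $f \colon m \to \M_n(X,Y)$. Taking $f = \eta u$ shows that these are natural in $n$, and so extend uniquely to transformations $\M(X,Y) \to \N(FX,FY)$. The $\V$-functor axioms $\alpha\eta = \eta$ and $\alpha\mu = \mu(\alpha \ast \alpha)$ may be checked on $\cat F$, the second on the elements $\M(Y,Z)(f)(t)$, and there they become~\eqref{eq:map}.

By naturality at the projections, a transformation $\Th F \Rightarrow \Th G$ has components $(\theta_X)^n$ for unique elements $\theta_X \in \N_1(FX,GX)$. Such a family is natural just when
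\[
\theta_Y \circ Ft = Gt \circ (\theta_X)^n \qquad\text{for all } t \in \M_n(X,Y).
\]
By the Yoneda lemma, $\theta_X$ is equally a transformation $1 \to \N(FX,GX)$, whose component at $n$ is $(\theta_X)^n$. The displayed equation is then the component at $n$ of the $\V$-naturality axiom $\mu(\theta_Y \ast F) = \mu(G \ast \theta_X)$, which again may be checked on $\cat F$. These correspondences respect identities and composition.
\end{proof}

\begin{Prop}\label{prop:R}
For each $\C \in \FP$, there is a $\V$-category $R\C$ with $(R\C)_0 \cong \C$ for which $j \colon (R\C)_0 \to \Th R\C$ is an equivalence.
\end{Prop}
\begin{proof}
Embed $\C$ in its presheaf category\footnote{If $\C$ is large, we carry out the construction in a larger universe. The resulting hom-functors are $A \mapsto \int^n \C(X^n,Y) \times A^n$, and these restrict to finitary endofunctors of $\Set$.} $\D$, and for $X \in \C$ write $Q_X \dashv U_X$ for the adjunction of Section~\ref{sec:end}. The functors $U_Y Q_X \colon A \mapsto \D(X^A,Y)$ form a many-object monad, with $\eta$ given by the units and $\mu \colon U_Z Q_Y U_Y Q_X \to U_Z Q_X$ by the counits. Substitution is again $t[f] = t \circ \langle f \rangle$.

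Put $R\C(X,Y) = (U_Y Q_X)_\fin$. As in Proposition~\ref{prop:part}, the maps $\eta$ and $\mu(\varepsilon \ast \varepsilon)$ factor uniquely through $\varepsilon$, the laws follow by uniqueness, and $\Th$ is unchanged. So $(X,n) \mapsto X^n$ is a fully faithful functor $\Th R\C \to \C$. Its composite with $j$ is fully faithful and the identity on objects, which gives both claims.
\end{proof}

\subsection{Tensors as isomorphisms}
Let $\M$ be a $\V$-category and $W \in \V$. A map $e \colon W \to \M(X,Z)$ exhibits $Z$ as the \emph{tensor} $W \otimes X$ if the function
\begin{equation}\label{eq:tensor}
\V(U,\M(Z,Y)) \to \V(UW,\M(X,Y)), \qquad g \mapsto \mu(g \ast e)
\end{equation}
is bijective for all $Y \in \M$ and $U \in \V$; in other words, if it exhibits each $\M(Z,Y)$ as the internal hom $[W,\M(X,Y)]$. Write $P_n = (\thg)^n$. By the Yoneda lemma, a map $e \colon P_n \to \M(X,Z)$ is an element of $\M_n(X,Z)$, and so a morphism $(X,n) \to (Z,1)$ of $\Th\M$.

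\begin{Prop}\label{prop:tensor}
A map $e \colon P_n \to \M(X,Z)$ exhibits $Z$ as $P_n \otimes X$ if and only if it is invertible in $\Th\M$. Consequently, every $\V$-functor preserves tensors by $P_n$, and $\M$ is representable if and only if $j \colon \M_0 \to \Th\M$ is an equivalence.
\end{Prop}
\begin{proof}
By Proposition~\ref{prop:fin}, each $U \in \V$ is isomorphic to $U_\fin$, and so is a colimit of functors $P_k$. As $U \mapsto UW$ preserves colimits, it suffices to test~\eqref{eq:tensor} at $U = P_k$. Now $P_k P_n \cong P_{k \times n}$, with universal element the family of coproduct injections $(\iota_r \colon n \to k \times n)_{r \in k}$. So~\eqref{eq:tensor} becomes the function $\M_k(Z,Y) \to \M_{k \times n}(X,Y)$ which sends $g$ to $g[\,r \mapsto e[\eta\iota_r]\,]$. The maps $\eta\iota_r$ are the projections of the power $(X,n)^k$, so this function is
\[
(\thg) \circ e^k \colon \Th\M\bigl((Z,1)^k,(Y,1)\bigr) \to \Th\M\bigl((X,n)^k,(Y,1)\bigr).
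\]
If $e$ is invertible, all these functions are bijective. Conversely, suppose they are bijective for $k = 1$. Every object is a power of some $(Y,1)$, so precomposition with $e$ is bijective on maps into any object, and $e$ is invertible.

The consequences hold because $\Th F$ preserves isomorphisms, and because $j$ is an equivalence just when each $(X,n)$ is isomorphic to some $(Z,1)$.
\end{proof}

\subsection{The universal property}
Write $\VCAT_{\mathrm{rep}} \subset \VCAT$ for the full sub-$2$-category of representable $\V$-categories. By Propositions~\ref{prop:R} and~\ref{prop:tensor}, it contains each $R\C$. Since all $\V$-functors preserve tensors by the $P_n$, free completion under these tensors means bireflection into $\VCAT_{\mathrm{rep}}$. The following result therefore finishes the proof of (B).

\begin{Prop}\label{prop:completion}\leavevmode
\begin{enumerate}[(a)]
\item If $\M$ is any $\V$-category and $\N$ is representable, then the functor $\Th \colon \VCAT(\M,\N) \to \FP(\Th\M,\Th\N)$ is an equivalence.
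\item Taking underlying categories is a $2$-equivalence $\VCAT_{\mathrm{rep}} \to \FP$.
\item The inclusion $\VCAT_{\mathrm{rep}} \to \VCAT$ has a left biadjoint with fully faithful unit, and under \textup{(b)} this biadjoint is $\Th$. In particular, the completion of a finitary monad $T$ is its Lawvere theory $\Th T$.
\end{enumerate}
\end{Prop}
\begin{proof}
For (a), Proposition~\ref{prop:strict} leaves us to show that each $H \colon \Th\M \to \Th\N$ in $\FP$ is isomorphic to a strict functor. As $\N$ is representable, we may choose objects $FX$ and isomorphisms $H(X,1) \cong (FX,1)$. These induce isomorphisms $H(X,n) \cong (FX,n)$ compatible with the projections, and transporting $H$ along them gives a strict functor.

For (b), note that $j$ is $2$-natural, and is an equivalence at each representable $\V$-category. So $(\thg)_0$ takes values in $\FP$, and by (a) it is an equivalence on hom-categories. It is also bijective on $1$-cells between given objects. Indeed, if $F_0 = G_0$, the identity lifts to a transformation $\Th F \Rightarrow \Th G$ with identity components, so that $F = G$. If $\theta \colon F_0 \cong H$, then transporting $\Th F$ along the maps $(\theta_X)^n$ gives a strict functor $\Th G$ with $G_0 = H$. Thus $(\thg)_0$ is invertible on hom-categories. Since $\C \cong (R\C)_0$ for every $\C \in \FP$, it is a $2$-equivalence with pseudoinverse $R$.

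For (c), parts (a) and (b) give equivalences
\[
\VCAT(\M,\N) \simeq \FP(\Th\M,\N_0) \cong \VCAT(R\Th\M,\N),
\]
pseudonatural in $\M$ and in representable $\N$, so that $R\Th$ is the required biadjoint. Its unit $J \colon \M \to R\Th\M$ has $\Th J$ isomorphic to the equivalence $\Th\M \cong (R\Th\M)_0 \to \Th R\Th\M$. The action of $J$ on homs is therefore invertible at each $n$, and hence invertible by Proposition~\ref{prop:fin}. Finally, for one-object $\M$, the category $\Th\M$ is the theory of Section~\ref{sec:th}.
\end{proof}

\begin{Rk}
The algebras of a finitary monad $T$ in a category $\C$ with finite powers are defined in~\cite[Section~6]{Garner} as the $\V$-functors $T \to R\C$, where $T$ is seen as a one-object $\V$-category. Taking $\M = T$ and $\N = R\C$ in the last display shows that they are equivalent to the models of $\Th T$ in $\C$, pseudonaturally in $T$ and $\C$. For $\C = \Set$, Proposition~\ref{prop:alg} shows in turn that they are equivalent to the Eilenberg--Moore algebras.
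\end{Rk}

\end{document}
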